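\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pb}{\mathbf P}
\newcommand{\Eb}{\mathbf E}
\newcommand{\Bb}{\mathbf B}
\newcommand{\Xb}{\mathbf X}
\newcommand{\gb}{\mathbf g}
\newcommand{\qb}{\mathbf q}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Ac}{\mathcal A}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\KL}{KL}

\begin{document}

\title[Exact dimension of harmonic measures]{Exact dimension of harmonic measures in products of arbitrary hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
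We prove that the harmonic measure of a random walk on a finite product of Gromov hyperbolic spaces is exact dimensional whenever the drifts are finite and positive, and that so are its conditional measures for every coordinate projection. No discreteness, growth or properness is assumed. The dimension is a sum of conditional Furstenberg entropies divided by drifts. For countably supported non-elementary walks the formula needs no moment condition, provided that none of its terms is $\infty/\infty$. An example on the free group shows that this proviso cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,\dots,X_N$ be Gromov hyperbolic metric spaces, and let $G$ be a Polish group acting continuously by isometries on each of them. We study the dimension of the harmonic measure which a random walk on $G$ induces on $\partial\Xb:=\partial X_1\times\dots\times\partial X_N$. The spaces need not be proper, geodesic or separable. For instance, $G$ may be any countable group acting by isometries, or the product of the groups $\Isom X_i$ when the $X_i$ are complete and separable. We state the results first under a finite first moment condition, and then discuss what remains true without it.

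Let $\pi$ be a Borel probability measure on $G$, let $g_1,g_2,\dots$ be independent with law $\pi$, and let $w_n:=g_1\cdots g_n$. Fix base points $o_i\in X_i$ and write $|g|_i:=d_i(o_i,go_i)$. The {\bf drift} in $X_i$ is
\[
l_i:=\lim_{n\to\infty}\frac1n\Eb|w_n|_i\in[0,\infty].
\]
It is finite exactly when $\pi$ has a {\bf finite first moment} in $X_i$, that is, $\Eb|g_1|_i<\infty$. If $0<l_i<\infty$, then $w_no_i$ converges almost surely to a point $\xi_i\in\partial X_i$ (Lemma \ref{Lem:escape}). The {\bf harmonic measure} $\nu$ is the law of $\xi:=(\xi_1,\dots,\xi_N)$. We endow $\partial X_i$ with the quasi-metric $e^{-(\cdot|\cdot)_{o_i}}$ and $\partial\Xb$ with the maximum of these, and denote open balls in $\partial\Xb$ by $\Bb(x,r)$.

For a single space, the formula ``dimension equals entropy over drift'' was developed in \cite{Kai98,Led01,LP07,BHM11,Tan19,DY23}, for trees and for actions satisfying some form of discreteness. The closest work to ours is that of Tanaka \cite{Tan24}. He proved exact dimensionality and dimension conservation for $N=2$ and $G=\Gamma_1\times\Gamma_2$ countable, with finite first moment and non-elementary marginals. There, each $X_i$ is proper, roughly geodesic and of bounded growth at some scale, and the number of $g\in\Gamma_i$ with $|g|_i<r$ grows at most exponentially in $r$. In the remark closing Section 4 of that paper he sketches an extension to more factors under these hypotheses. He also asks whether the growth condition, properness and separability can be removed, and points to the lack of a Lebesgue differentiation theorem on boundaries as the obstacle to removing the first.

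When the boundary is a manifold, differentiation theorems are available. With a single contraction rate, exact dimensionality is then known for non-discrete step distributions; see Hochman and Solomyak \cite{HS17}, Ledrappier and Lessa \cite{LL23}, and Mukherjee \cite{Muk26}. With several rates, the results of Feng \cite{Fen23}, Rapaport \cite{Rap21}, Ledrappier and Lessa \cite{LL23}, and Brown and Rodriguez Hertz \cite{BRH26} assume a finite or countable support. The non-discrete case for general diffeomorphisms is recorded as open in \cite{BRH26,Muk26}. We treat several rates for products of hyperbolic spaces, with an arbitrary step distribution and without any differentiation theorem.

Let $[N]:=\{1,\dots,N\}$. For $A\subset[N]$, write $\xi_A:=(\xi_i)_{i\in A}$ and let $\nu_A$ be its law. The {\bf Furstenberg entropy} (or differential entropy) of $\nu_A$ is
\[
h(A):=\int_G\KL(g\nu_A\,\|\,\nu_A)\,d\pi(g)\in[0,\infty],
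\]
where $\KL$ denotes relative entropy. This is the mutual information $I(g_1;\xi_A)$. That it should replace the asymptotic entropy in dimension formulas is advocated in \cite{KLP11}. The {\bf conditional entropy} is $h(A\mid J):=I(g_1;\xi_A\mid\xi_J)$, which equals $h(A\cup J)-h(J)$ if $h(J)<\infty$. We put
\[
\kappa_i:=h(\{i\}\mid\{i+1,\dots,N\})\in[0,\infty].
\]

\begin{theorem}\label{Thm:product}
Suppose that $\infty>l_1\ge\dots\ge l_N>0$. Then $\nu$ is exact dimensional: for $\nu$-almost every $x\in\partial\Xb$,
\[
\lim_{r\to0}\frac{\log\nu(\Bb(x,r))}{\log r}=\sum_{i=1}^N\frac{\kappa_i}{l_i}\in[0,\infty].
\]
\end{theorem}

In the setting of \cite{Tan24}, the entropies $h(\{1,2\})$ and $h(\{2\})$ are the asymptotic entropies of the walk and of its second marginal, by Kaimanovich's ray criterion \cite{Kai00}. Thus Theorem \ref{Thm:product} contains the formula proved there. To our knowledge it is new already for $N=1$, and also for non-discrete $\pi$ on $\mathrm{PSL}_2(\mathbb R)\times\mathrm{PSL}_2(\mathbb R)$ with $l_1\ne l_2$.

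For $J\subset[N]$, let $\{\nu^y\}$ be the conditional measures of $\nu$ for the projection $x\mapsto x_J$. The next result covers every $J$, after renumbering the factors.

\begin{theorem}\label{Thm:conditional}
Suppose that $0<l_i<\infty$ for all $i$. Let $J=\{m+1,\dots,N\}$, and suppose that $l_1\ge\dots\ge l_m$. Then for $\nu_J$-almost every $y$ and $\nu^y$-almost every $x$,
\[
\lim_{r\to0}\frac{\log\nu^y(\Bb(x,r))}{\log r}=\sum_{i=1}^m\frac{\kappa_i}{l_i}.
\]
\end{theorem}

Both theorems are special cases of Theorem \ref{Thm:general}. They show that $\nu$, $\nu_J$ and almost all $\nu^y$ are exact dimensional. As in \cite{Fur08,Tan24}, we say that {\bf dimension conservation} holds for $J$ if $\dim\nu=\dim\nu_J+\dim\nu^y$ for almost every $y$.

\begin{theorem}\label{Thm:conservation}
Suppose that $0<l_i<\infty$ for all $i$, and let $\emptyset\ne J\subsetneq[N]$.
\begin{enumerate}
\item If $l_j\le l_i$ whenever $j\in J$ and $i\notin J$, then dimension conservation holds for $J$.
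\item If $h([N])<\infty$, then dimension conservation holds for $J$ if and only if
\[
h(S)+h(J)=h(S\cup J)+h(S\cap J)
\]
for each of the sets $S=\{i:l_i\le l_j\}$, $j\in[N]$.
\item Either almost every $\nu^y$ is a point mass, or almost every $\nu^y$ has positive dimension.
\end{enumerate}
\end{theorem}

We now turn to the moment condition. A countably supported probability measure on $\Isom X$ is {\bf non-elementary} if the semigroup generated by its atoms contains two loxodromic elements with disjoint sets of fixed points in $\partial X$. The corresponding walk has positive, possibly infinite, drift and converges to the boundary \cite{Gou22}. We set $c/\infty:=0$ for finite $c$.

\begin{theorem}\label{Thm:nomoment}
Suppose that for each $i$, either $0<l_i<\infty$, or the image of $\pi$ in $\Isom X_i$ is countably supported and non-elementary. Order the drifts as in Theorem \ref{Thm:product} or \ref{Thm:conditional}, infinite values being allowed. Then the conclusion of that theorem holds, provided that no term of the sum is $\infty/\infty$.
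\end{theorem}

In particular, no moment is needed if $\pi$ is countably supported with finite Shannon entropy $H(\pi)$ and has non-elementary marginals, since then $\kappa_i\le H(\pi)$. One may hope that every non-elementary walk has an exact dimensional harmonic measure. This is false, even for walks that barely miss having a finite first moment and a finite entropy.

\begin{theorem}\label{Thm:counter}
Let $\phi:[0,\infty)\to[0,\infty)$ be nondecreasing with $\phi(t)/t\to0$ as $t\to\infty$. On the free group $F_2$ with its standard word metric, there is a symmetric probability measure $\mu$ with generating support such that
\[
\sum_{g:\,\mu(g)>0}\mu(g)\big(\phi(|g|)+\phi(-\log\mu(g))\big)<\infty,
\]
and whose harmonic measure $\nu$ satisfies, for $\nu$-almost every $x\in\partial F_2$,
\[
\liminf_{r\to0}\frac{\log\nu(\Bb(x,r))}{\log r}=0
\quad\text{and}\quad
\limsup_{r\to0}\frac{\log\nu(\Bb(x,r))}{\log r}=\log3=\dim\partial F_2.
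\]
\end{theorem}

Taking the product of $\mu$ with a simple random walk gives a harmonic measure on $\partial F_2\times\partial F_2$ with lower and upper local dimensions $\log3$ and $2\log3$. Hence the first moment in \cite[Theorem 1.1]{Tan24} and in Theorem \ref{Thm:product} cannot be replaced by any sublinear moment. A similar phenomenon for Gibbs measures of infinite entropy for the Gauss map was found by P\'erez Pereira \cite{PP18}.

\begin{example}
Let $G$ be a non-elementary hyperbolic group, and let $X_1$ and $X_2$ be two of its Cayley graphs. Take a non-elementary $\pi$ with finite first moment, and suppose that $l_1>l_2$. Each of $\xi_1,\xi_2$ determines the other, so $h(\{1\})=h(\{2\})=h(\{1,2\})=:h\in(0,\infty)$. We get $\dim\nu=\dim\nu_{\{2\}}=h/l_2$ and $\dim\nu_{\{1\}}=h/l_1$, and all conditional measures are point masses. Dimension conservation holds for $J=\{2\}$ and fails for $J=\{1\}$.
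\end{example}

\subsection*{Outlines of proofs}
We describe the proof of Theorem \ref{Thm:product}. The coordinate $\xi_i$ is determined to precision $e^{-t}$ by about $n_i=t/l_i$ steps. This is the usual division into time scales from the theory of Ledrappier and Young \cite{LY85}. To each $x\in\partial\Xb$ we attach a process which, between times $n_{i-1}$ and $n_i$, moves like the walk conditioned to have limit coordinates $x_i,\dots,x_N$. Let $L_t(\gb,x)$ be the density of its trajectory $\gb$ with respect to the unconditioned walk. By the ergodic theorem it is typically $\exp(t\sum_i\kappa_i/l_i+o(t))$. Likelihood ratios of whole trajectories also appear in \cite[Section 4]{Tan24}, following \cite{LL23,Fen23}. Here we change the conditioning from one time block to the next, and use the resulting density for both bounds.

For the upper bound on the dimension, we show that a trajectory of this process locates every coordinate of $x$ to precision $e^{-t}$ with probability tending to one. Integrating $L_t$ over $x$ then shows that few points are centers of balls of small measure.

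For the lower bound, the integral of $L_t(\gb,x)$ against $d\nu(x)$ has mean one. If $L_t(\gb,\cdot)$ were nearly constant on $\Bb(\xi,e^{-t})$, this ball could not have measure much larger than $1/L_t(\gb,\xi)$. The true transition densities are only measurable. However, the Donsker--Varadhan formula provides Lipschitz transition densities with almost the same entropy, and the mean-one identity holds for those too. This step replaces the differentiation theorem. The two arguments are akin to the direct and converse parts of source coding theorems; compare \cite{Kie91}.

\subsection*{Organization}
Section \ref{Sec:pre} collects preliminaries and introduces the densities $L_t$. Section \ref{Sec:dim} proves Theorems \ref{Thm:product}, \ref{Thm:conditional} and \ref{Thm:nomoment}. Section \ref{Sec:cons} proves Theorem \ref{Thm:conservation}, and Section \ref{Sec:counter} proves Theorem \ref{Thm:counter}.

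\subsection*{Notation}
The letter $C$ stands for a positive constant that may change between occurrences. The scale parameter $t$ runs over the positive integers. Empty products equal one, and $w_0$ is the identity.

\section{Preliminaries}\label{Sec:pre}

\subsection{Hyperbolic metric spaces}
We refer to \cite[Section 5]{Vai05} and \cite[Section 6]{BS00} for the facts below. Let $(X,d)$ be a metric space with base point $o$, and let $(x|y)_z:=\frac12(d(x,z)+d(y,z)-d(x,y))$. The space is {\bf hyperbolic} if for some $\delta\ge0$,
\[
(x|y)_w\ge\min\{(x|z)_w,(z|y)_w\}-\delta\quad\text{for all }x,y,z,w\in X.
\]
The boundary $\partial X$ consists of the sequences with $(x_n|x_k)_o\to\infty$, two of them being identified if $(x_n|x_k')_o\to\infty$. The Gromov product extends to $X\cup\partial X$ by taking the infimum of lower limits over representatives.

For a small enough $\alpha>0$, let $\rho(x,y)$ be the infimum of $\sum_{k=1}^ne^{-\alpha(x_{k-1}|x_k)_o}$ over all $n\ge1$ and all chains $x=x_0,\dots,x_n=y$ in $X\cup\partial X$. Then $\rho$ satisfies the triangle inequality, is comparable to $e^{-\alpha(\cdot|\cdot)_o}$, and restricts to a complete metric on $\partial X$. The function $q:=\rho^{1/\alpha}$ is comparable to $e^{-(\cdot|\cdot)_o}$, so we may use it to define balls without changing any dimension. It is continuous on $X\times\partial X$ and on $\partial X\times\partial X$. For $x,y,z\in X\cup\partial X$ and an isometry $g$,
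\begin{align}
q(x,y)&\le C\max\{q(x,z),q(z,y)\},\label{Eq:ultra}\\
q(g^{-1}x,g^{-1}y)&\le Ce^{d(o,go)}q(x,y).\label{Eq:Lip}
\end{align}
The second inequality holds because moving the base point from $o$ to $go$ changes Gromov products by at most $d(o,go)$.

We use one $\alpha$ for all factors, write $\rho_i$ and $q_i$ for these functions on $X_i$, and let $\qb:=\max_iq_i$. The orbit $Go_i$ is a separable hyperbolic space. Its boundary embeds in $\partial X_i$, and the embedding changes Gromov products by a bounded amount. Since the walk stays in this orbit, we replace $X_i$ by $Go_i$. Then $\partial X_i$ is a Polish space. The action of $G$ on it is continuous, as one sees from \eqref{Eq:Lip} by approximating boundary points with points of $X_i$. In particular, all the conditional distributions below exist.

\subsection{Hausdorff dimensions}
A probability measure $\theta$ on a boundary, or on a product of boundaries, is {\bf exact dimensional} with dimension $D\in[0,\infty]$ if $\log\theta(\Bb(x,r))/\log r\to D$ as $r\to0$ for $\theta$-almost every $x$. Upper and lower limits of this ratio may be computed along $r=Ce^{-t}$. By the Billingsley lemma (cf.\ \cite[Section 8.7]{Hei01}), such a measure is carried by a Borel set of Hausdorff dimension $D$, and vanishes on all Borel sets of smaller dimension. We write $\dim\theta=D$.

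\subsection{Random walks}
Let $(\Omega,\Pb):=(G^{\mathbb N},\pi^{\otimes\mathbb N})$, with coordinates $g_1,g_2,\dots$ and ergodic shift $T$. If $l_i<\infty$, then $|w_n|_i/n\to l_i$ almost surely by Kingman's theorem. We say that the walk {\bf escapes} in $X_i$ if $l_i>0$ and, almost surely, $w_no_i$ converges to a point $\xi_i\in\partial X_i$ with
\begin{equation}\label{Eq:escape}
\liminf_{n\to\infty}\frac1n(w_no_i|\xi_i)_{o_i}\ge l_i.
\end{equation}

\begin{lemma}\label{Lem:escape}
The walk escapes in $X_i$ if $0<l_i<\infty$. It also escapes if the image of $\pi$ in $\Isom X_i$ is countably supported and non-elementary.
\end{lemma}

\begin{proof}
We drop the index $i$. In the first case $|g_n|=o(n)$ almost surely, so
\[
(w_no|w_{n+1}o)_o\ge|w_n|-|g_{n+1}|=ln-o(n).
\]
Let $\e\in(0,l)$. The triangle inequality for $\rho$ gives $\rho(w_no,w_ko)\le C_\e e^{-\alpha(l-\e)n}$ for all large $n$ and all $k>n$. This yields convergence to the boundary and \eqref{Eq:escape}.

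In the second case, Gou\"ezel \cite[Theorems 1.1 and 1.3]{Gou22} proves, for an arbitrary hyperbolic space, that $l>0$, that $w_no$ converges almost surely to a boundary point $\xi$, and that for each $r<l$ there is $c>0$ with $\Pb((w_no|\xi)_o\le rn)\le e^{-cn}$. Apply the Borel--Cantelli lemma.
\end{proof}

From now on the walk escapes in every factor. Note that
\begin{equation}\label{Eq:shift}
w_n^{-1}\xi=\xi\circ T^n\quad\text{almost surely}.
\end{equation}

\subsection{Conditional processes and their entropies}\label{Sec:cond}
For $A\subset[N]$, choose a Borel family $\{\pi_A^x\}_{x\in\partial\Xb}$ of probability measures on $G$, depending only on $x_A$, such that $\pi_A^\xi$ is the conditional law of $g_1$ given $\xi_A$. We take $\pi_\emptyset^x=\pi$. For $J\subset A$, consider the two measures
\[
P_A(dg,dx_A):=\pi_A^x(dg)\,\nu_A(dx_A),\qquad P_{A,J}(dg,dx_A):=\pi_J^x(dg)\,\nu_A(dx_A).
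\]
The first is the law of $(g_1,\xi_A)$. By the definition of conditional mutual information,
\[
h(A\mid J)=h(A\setminus J\mid J)=\KL(P_A\,\|\,P_{A,J})=\int\KL(\pi_A^x\,\|\,\pi_J^x)\,d\nu(x).
\]
The chain rule for mutual information \cite{Gra11} states that, in $[0,\infty]$,
\begin{equation}\label{Eq:chain}
h(A\cup B\mid J)=h(A\mid B\cup J)+h(B\mid J).
\end{equation}

The following is the standard description of conditioned random walks (cf.\ \cite{Kai00}). Let $\Fc_n^A:=\sigma(g_1,\dots,g_n,\xi_A)$.

\begin{lemma}\label{Lem:Markov}
For $0\le n<n'$, the conditional law of $(g_{n+1},\dots,g_{n'})$ given $\Fc_n^A$ is
\[
\prod_{k=n+1}^{n'}\pi_A^{w_{k-1}^{-1}\xi}(dg_k),
\]
the product denoting successive integration of kernels. This holds for every version of $\pi_A^x$.
\end{lemma}

\begin{proof}
By \eqref{Eq:shift}, $\Fc_n^A$ is generated by $g_1,\dots,g_n$ and $\xi_A\circ T^n$, up to null sets. The pair $(g_{n+1},\xi_A\circ T^n)$ is independent of $g_1,\dots,g_n$ and has the law of $(g_1,\xi_A)$. This proves the case $n'=n+1$, and the general case follows by induction.
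\end{proof}

For the rest of this section and in Section \ref{Sec:dim}, fix $1\le m\le N$, assume that $l_1\ge\dots\ge l_m$, and let
\[
J:=\{m+1,\dots,N\},\qquad A_i:=\{i,\dots,N\},\qquad H_i:=h(A_i\mid J)\quad(1\le i\le m).
\]
If $m=N$, then $J$ is empty and $\nu^y$ means $\nu$. By \eqref{Eq:chain}, $H_i=\kappa_i+\dots+\kappa_m$. Thus, for reals $0=s_0\le s_1\le\dots\le s_m$ and with $0\cdot\infty=0$,
\begin{equation}\label{Eq:Abel}
\sum_{i=1}^m(s_i-s_{i-1})H_i=\sum_{i=1}^ms_i\kappa_i.
\end{equation}

A Borel function $p_i:G\times\partial\Xb\to[0,\infty)$ is called {\bf $i$-admissible} if it depends on $x$ only through $x_{A_i}$, if
\begin{equation}\label{Eq:norm}
\int_Gp_i(g,x)\,\pi_J^x(dg)=1\quad\text{for every }x\in\partial\Xb,
\end{equation}
and if $\log p_i(g_1,\xi)$ is integrable. We denote the mean of the last variable by $c_i$.

Suppose that we are given such functions $p_1,\dots,p_m$ and reals $s_i$ as above. Put $n_i=n_i(t):=\lfloor s_it\rfloor$. For $\gb=(g_1,\dots,g_{n_m})\in G^{n_m}$, with partial products again denoted by $w_k$, define
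\[
L_{t,i}(\gb,x):=\prod_{k=n_{i-1}+1}^{n_i}p_i(g_k,w_{k-1}^{-1}x),\qquad L_t:=\prod_{i=1}^mL_{t,i},
\]
and
\[
R_t^{x_J}(d\gb):=\prod_{k=1}^{n_m}\pi_J^{w_{k-1}^{-1}x}(dg_k),\qquad Q_t^x(d\gb):=L_t(\gb,x)\,R_t^{x_J}(d\gb).
\]
As the notation indicates, $R_t^{x_J}$ depends only on $x_J$. In statements about $\Pb$, the symbol $\gb$ stands for the first $n_m$ increments of the walk.

\begin{lemma}\label{Lem:L}
\leavevmode
\begin{enumerate}
\item The conditional law of $\gb$ given $\xi_J$ is $R_t^{\xi_J}$.
\item For every $x$, the measure $Q_t^x$ is a probability measure.
\item Almost surely, $t^{-1}\log L_{t,i}(\gb,\xi)\to(s_i-s_{i-1})c_i$ as $t\to\infty$, for each $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is a case of Lemma \ref{Lem:Markov}. For (2), integrate out $g_{n_m},\dots,g_1$ in this order, using \eqref{Eq:norm}. By \eqref{Eq:shift}, $\log p_i(g_k,w_{k-1}^{-1}\xi)=\log p_i(g_1,\xi)\circ T^{k-1}$. Hence $\log L_{t,i}(\gb,\xi)$ is the difference of two Birkhoff sums of lengths $n_i$ and $n_{i-1}$, which gives (3).
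\end{proof}

\section{Exact dimension of harmonic measures and conditional measures}\label{Sec:dim}

\subsection{Upper bounds on dimensions}

\begin{proposition}\label{Prop:upper}
If $H_1<\infty$, then for $\nu$-almost every $x$,
\[
\limsup_{r\to0}\frac{\log\nu^{x_J}(\Bb(x,r))}{\log r}\le\sum_{i=1}^m\frac{\kappa_i}{l_i}.
\]
\end{proposition}

Since $H_i\le H_1<\infty$, the measure $P_{A_i}$ has a Borel density $p_i$ with respect to $P_{A_i,J}$. It satisfies \eqref{Eq:norm} outside a $\nu_{A_i}$-null set of $x_{A_i}$, and on that set we redefine it to be $1$. Then $p_i$ is $i$-admissible and $c_i=H_i$. Moreover, $p_i(g,x)\pi_J^x(dg)$ is a version of $\pi_{A_i}^x$, and we use this version. With these choices,
\begin{equation}\label{Eq:Q}
Q_t^x(d\gb)=\prod_{j=1}^m\ \prod_{k=n_{j-1}+1}^{n_j}\pi_{A_j}^{w_{k-1}^{-1}x}(dg_k).
\end{equation}

Fix $\e>0$ and take $s_i:=1/l_i+\e$ for $1\le i\le m$. Let $W_{t,i}$ be the set of $(\gb,x)\in G^{n_m}\times\partial\Xb$ such that
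\[
q_i(w_{n_i}o_i,x_i)\le e^{-t}\quad\text{and}\quad\log L_{t,i}(\gb,x)\le\big((s_i-s_{i-1})H_i+\e\big)t,
\]
and let $W_t:=\bigcap_{i=1}^mW_{t,i}$. Since $s_il_i>1$, it follows from \eqref{Eq:escape} and Lemma \ref{Lem:L}(3) that
\begin{equation}\label{Eq:typical}
\text{$\Pb$-almost surely, }(\gb,\xi)\in W_t\text{ for all large }t.
\end{equation}
In general $Q_t^x$ is not the law of the walk given $\xi=x$. The next lemma transfers \eqref{Eq:typical} to it nonetheless.

\begin{lemma}\label{Lem:transfer}
For $\nu$-almost every $x$, we have $Q_t^x(\{\gb:(\gb,x)\in W_t\})\to1$ as $t\to\infty$.
\end{lemma}

\begin{proof}
We use the following classical fact \cite{BD62}. If $0\le U_t\le1$, if $U_t\to0$ almost surely, and if $\mathcal H_t$ is an increasing sequence of $\sigma$-algebras, then $\Eb[U_t\mid\mathcal H_t]\to0$ almost surely. Indeed, by martingale convergence the upper limit is at most $\Eb[\sup_{t\ge t_0}U_t\mid\bigvee_t\mathcal H_t]$ for every $t_0$, and this decreases to zero as $t_0\to\infty$.

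Fix $i$, and let $F_{t,i}$ be the indicator function of the complement of $W_{t,i}$. It depends only on $g_1,\dots,g_{n_i}$ and $x_{A_i}$. For $j=i,i-1,\dots,1$, define
\[
F_{t,j-1}(g_1,\dots,g_{n_{j-1}},x):=\int F_{t,j}(g_1,\dots,g_{n_j},x)\prod_{k=n_{j-1}+1}^{n_j}\pi_{A_j}^{w_{k-1}^{-1}x}(dg_k).
\]
If $F_{t,j}$ depends on $x$ only through $x_{A_j}$, then so does $F_{t,j-1}$. Since $A_j\subset A_{j-1}$ for $j\ge2$, descending induction shows that $F_{t,j}$ depends on $x$ only through $x_{A_j}$ for all $1\le j\le i$. By \eqref{Eq:Q},
\[
F_{t,0}(x)=Q_t^x(\{\gb:(\gb,x)\notin W_{t,i}\}).
\]

Now evaluate these functions along the walk, putting $U_{t,j}:=F_{t,j}(g_1,\dots,g_{n_j},\xi)$. As $F_{t,j}$ involves only the coordinates in $A_j$, Lemma \ref{Lem:Markov} gives
\[
U_{t,j-1}=\Eb\big[U_{t,j}\mid\Fc^{A_j}_{n_{j-1}(t)}\big].
\]
For fixed $j$, these $\sigma$-algebras increase with $t$. By \eqref{Eq:typical}, $U_{t,i}\to0$ almost surely. Applying the fact above $i$ times, we obtain $F_{t,0}(\xi)=U_{t,0}\to0$ almost surely. Summing over $i$ proves the lemma.
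\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:upper}]
Let $D_\e:=\sum_{i=1}^ms_i\kappa_i+m\e$. By \eqref{Eq:Abel}, $L_t\le e^{D_\e t}$ on $W_t$. For fixed $\gb$ and $y$, consider
\[
V_t(\gb,y):=\{x\in\partial\Xb:x_J=y,\ (\gb,x)\in W_t\}.
\]
By \eqref{Eq:ultra}, there is a constant $C$ such that $V_t(\gb,y)\subset\Bb(x,Ce^{-t})$ for every $x\in V_t(\gb,y)$. With this constant, define the Borel set
\[
E_t:=\{x\in\partial\Xb:\nu^{x_J}(\Bb(x,Ce^{-t}))\le t^{-2}e^{-D_\e t}\}.
\]
If $E_t\cap V_t(\gb,y)$ is nonempty, it lies in the ball of radius $Ce^{-t}$ around any one of its points. Hence in all cases $\nu^y(E_t\cap V_t(\gb,y))\le t^{-2}e^{-D_\e t}$. By Fubini's theorem,
\begin{align*}
&\int_{E_t}Q_t^x(\{\gb:(\gb,x)\in W_t\})\,\nu(dx)\\
&\qquad=\int\nu_J(dy)\int R_t^y(d\gb)\int_{E_t\cap V_t(\gb,y)}L_t(\gb,x)\,\nu^y(dx)\le t^{-2}.
\end{align*}
Therefore $\sum_t\mathbf 1_{E_t}(x)\,Q_t^x(\{\gb:(\gb,x)\in W_t\})$ is finite for $\nu$-almost every $x$. By Lemma \ref{Lem:transfer}, almost every $x$ belongs to only finitely many $E_t$. The upper limit in the proposition is thus at most
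\[
D_\e=\sum_{i=1}^m\frac{\kappa_i}{l_i}+\e(H_1+m).
\]
Let $\e\to0$ along a sequence.
\end{proof}

\subsection{Lower bounds on dimensions}
In this subsection the entropies may be infinite.

\begin{lemma}\label{Lem:Lip}
For every $1\le i\le m$ and every real $c<H_i$, there are a positive $i$-admissible function $p_i$ with $c_i>c$ and a constant $K$ such that
\begin{equation}\label{Eq:logLip}
|\log p_i(g,x)-\log p_i(g,x')|\le K\max_{i\le j\le m}\rho_j(x_j,x_j')
\end{equation}
for all $g\in G$ and all $x,x'\in\partial\Xb$ with $x_J=x_J'$.
\end{lemma}

\begin{proof}
Write $P:=P_{A_i}$ and $P':=P_{A_i,J}$. The Donsker--Varadhan formula \cite[Lemma 1.4.3]{DE97} states that
\[
H_i=\KL(P\,\|\,P')=\sup_u\Big(\int u\,dP-\log\int e^u\,dP'\Big),
\]
where $u$ runs over bounded Borel functions; the value $\infty$ is allowed. Give $G\times\prod_{j\in A_i}\partial X_j$ the maximum of a compatible metric on $G$ and of the metrics $\rho_j$. Every bounded Borel function is a limit in $L^1(P+P')$ of uniformly bounded Lipschitz functions. So there is a bounded Lipschitz function $u$ with $\int u\,dP-\log\int e^u\,dP'>c$. Put
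\[
Z(x):=\int_Ge^{u(g,x_{A_i})}\,\pi_J^x(dg),\qquad p_i(g,x):=\frac{e^{u(g,x_{A_i})}}{Z(x)}.
\]
Then $\log p_i$ is bounded and $p_i$ is $i$-admissible. By Jensen's inequality,
\[
c_i=\int u\,dP-\int\log Z\,d\nu\ge\int u\,dP-\log\int e^u\,dP'>c.
\]
If $x_J=x_J'$, then $\pi_J^x=\pi_J^{x'}$, and so $|\log Z(x)-\log Z(x')|\le\sup_g|u(g,x_{A_i})-u(g,x'_{A_i})|$. This gives \eqref{Eq:logLip}, with $K$ twice the Lipschitz constant of $u$.
\end{proof}

\begin{proposition}\label{Prop:lower}
For $\nu$-almost every $x$,
\[
\liminf_{r\to0}\frac{\log\nu^{x_J}(\Bb(x,r))}{\log r}\ge\sum_{i\le m:\ l_i<\infty}\frac{\kappa_i}{l_i}.
\]
\end{proposition}

\begin{proof}
Fix $\e\in(0,1)$, let $s_i:=(1-\e)/l_i$, and take $p_1,\dots,p_m$ from Lemma \ref{Lem:Lip}, with a common constant $K$. Consider the random variable
\[
Y_t:=\int L_t(\gb,x)\,\nu^{\xi_J}(dx).
\]
Since $\nu^y$ is carried by $\{x:x_J=y\}$, parts (1) and (2) of Lemma \ref{Lem:L} give
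\[
\Eb Y_t=\int\nu_J(dy)\int\nu^y(dx)\int L_t(\gb,x)\,R_t^y(d\gb)=1.
\]
By Markov's inequality and the Borel--Cantelli lemma, almost surely $Y_t\le t^2$ for all large $t$.

Almost surely, for all large $t$ we also have
\[
\max_{k\le n_j}|w_k|_j\le(1-\e/2)t\quad\text{for }j=1,\dots,m.
\]
This follows from $|w_k|_j/k\to l_j$ if $l_j<\infty$, and from $n_j=0$ otherwise. Let $x\in\Bb(\xi,e^{-t})$ with $x_J=\xi_J$. If $n_{i-1}<k\le n_i$ and $i\le j\le m$, then $k\le n_j$, so \eqref{Eq:Lip} yields
\[
q_j(w_{k-1}^{-1}x_j,w_{k-1}^{-1}\xi_j)\le Ce^{-\e t/2}.
\]
The $J$-coordinates of $w_{k-1}^{-1}x$ and $w_{k-1}^{-1}\xi$ agree. Summing \eqref{Eq:logLip} over all steps, we get
\[
|\log L_t(\gb,x)-\log L_t(\gb,\xi)|\le Kn_m\big(Ce^{-\e t/2}\big)^\alpha\le1
\]
for all large $t$, uniformly in such $x$. Restricting the integral that defines $Y_t$ to the ball shows that, almost surely, for all large $t$,
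\[
\nu^{\xi_J}(\Bb(\xi,e^{-t}))\le\frac{e\,t^2}{L_t(\gb,\xi)}.
\]
By Lemma \ref{Lem:L}(3), the lower limit in the proposition is at least $\sum_i(s_i-s_{i-1})c_i$ almost everywhere. Each $c_i$ can be made larger than any given real number below $H_i$. By \eqref{Eq:Abel}, the lower limit is therefore at least $\sum_is_i\kappa_i$, with $0\cdot\infty=0$. Let $\e\to0$ along a sequence.
\end{proof}

\subsection{Proofs of Theorems \ref{Thm:product}, \ref{Thm:conditional} and \ref{Thm:nomoment}}

\begin{theorem}\label{Thm:general}
Suppose that the walk escapes in every factor. Let $J=\{m+1,\dots,N\}$, and suppose that $\infty\ge l_1\ge\dots\ge l_m$. If there is no $i\le m$ with $\kappa_i=l_i=\infty$, then for $\nu_J$-almost every $y$ the measure $\nu^y$ is exact dimensional, and
\[
\dim\nu^y=\sum_{i=1}^m\frac{\kappa_i}{l_i}.
\]
\end{theorem}

\begin{proof}
If $\kappa_i=\infty$ for some $i\le m$, then $l_i<\infty$, and Proposition \ref{Prop:lower} shows that the local dimension is infinite. Otherwise $H_1=\kappa_1+\dots+\kappa_m<\infty$, and Propositions \ref{Prop:upper} and \ref{Prop:lower} give matching bounds. These hold for $\nu$-almost every $x$, hence for $\nu^y$-almost every $x$ for $\nu_J$-almost every $y$.
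\end{proof}

\begin{proof}[Proofs of Theorems \ref{Thm:product}, \ref{Thm:conditional} and \ref{Thm:nomoment}]
By Lemma \ref{Lem:escape}, the walk escapes in every factor. Apply Theorem \ref{Thm:general}, with $m=N$ for the statements about $\nu$ itself.
\end{proof}

\begin{remark}
Countability of the support enters Theorem \ref{Thm:nomoment} only through the estimate quoted in Lemma \ref{Lem:escape}. Gou\"ezel notes in \cite[Remark 1.4]{Gou22} that his proofs extend to non-discrete measures under measurability and separability conditions. We have not relied on this; Theorem \ref{Thm:general} applies to any walk for which \eqref{Eq:escape} is known.
\end{remark}

\section{Dimension conservation and positivity}\label{Sec:cons}

In this section all drifts are finite and positive, and $J$ is an arbitrary subset of $[N]$. For $A$ disjoint from $J$, Theorem \ref{Thm:general} applied to the factors in $A\cup J$ shows that the conditional laws of $\xi_A$ given $\xi_J$ are exact dimensional. Let $\Delta(A\mid J)$ be their dimension, and let $S_u:=\{i:ul_i<1\}$ for $u>0$. Write $1/l_i=\int_0^\infty\mathbf 1_{\{i\in S_u\}}\,du$. When $A$ is listed by decreasing drift, $A\cap S_u$ is a terminal segment of the list. So \eqref{Eq:chain} turns the dimension formula into
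\begin{equation}\label{Eq:integral}
\Delta(A\mid J)=\int_0^\infty h(A\cap S_u\mid J)\,du.
\end{equation}

\begin{lemma}\label{Lem:submodular}
If $h([N])<\infty$, then $h(S)+h(J)\ge h(S\cup J)+h(S\cap J)$ for all $S,J\subset[N]$.
\end{lemma}

\begin{proof}
We first show that $h(\{i\}\mid B)\le h(\{i\}\mid B')$ for $B'\subset B$ and $i\notin B$. For a typical value of $\xi_{B'}$, the conditional law of $\xi_i$ is carried by a Borel set $E$ of Hausdorff dimension $h(\{i\}\mid B')/l_i$. This law is an average of conditional laws of $\xi_i$ given $\xi_B$. Almost all of the latter give full mass to $E$ and are exact dimensional with dimension $h(\{i\}\mid B)/l_i$. The claimed inequality follows.

Adding the elements of $S\setminus J$ one at a time and using \eqref{Eq:chain}, we obtain $h(S\setminus J\mid J)\le h(S\setminus J\mid S\cap J)$. This is the assertion, since all entropies are finite.
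\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:conservation}]
(1) Number the factors so that $l_1\ge\dots\ge l_N$ and $J=\{m+1,\dots,N\}$. The first $m$ terms of the sum for $\dim\nu$ add up to $\dim\nu^y$, and the remaining terms add up to $\dim\nu_J$.

(2) All three dimensions are finite, and by \eqref{Eq:integral},
\[
\dim\nu-\dim\nu_J-\dim\nu^y=\int_0^\infty\big(h(S_u)+h(J)-h(S_u\cup J)-h(S_u\cap J)\big)\,du.
\]
The integrand is nonnegative by Lemma \ref{Lem:submodular}, and vanishes when $S_u$ is empty. The nonempty sets $S_u$ are exactly the sets $\{i:l_i\le l_j\}$, and each occurs for an interval of $u$ of positive length. This proves (2).

(3) Suppose that the almost sure value of $\dim\nu^y$ is zero. By Theorem \ref{Thm:conditional} and \eqref{Eq:chain}, $h([N]\mid J)=0$, so $\pi_J^x$ is a version of $\pi_{[N]}^x$. By Lemma \ref{Lem:Markov}, for every $n$ the conditional laws of $(g_1,\dots,g_n)$ given $\xi$ and given $\xi_J$ coincide. Hence $\Eb[F\mid\xi]=\Eb[F\mid\xi_J]$ for every bounded measurable $F$ on $\Omega$. Taking for $F$ functions of $\xi$ shows that $\xi$ is almost surely a function of $\xi_J$. Thus almost every $\nu^y$ is a point mass.
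\end{proof}

\begin{example}
Let $N=2$, let $G=\Gamma_1\times\Gamma_2$ with countable $\Gamma_i<\Isom X_i$, and let $J=\{2\}$. Suppose that $\pi\ge\beta\,\lambda\times\delta_c$ for some $\beta>0$, some $c\in\Gamma_2$ and some non-elementary $\lambda$ on $\Gamma_1$. Then $\dim\nu^y>0$ almost surely. Compare \cite[Theorem 1.4]{Tan24}, where a non-elementary measure stands in place of $\delta_c$ and the proof uses pivotal times.

Indeed, otherwise $\xi_1=\Phi(\xi_2)$ almost surely for a Borel map $\Phi$. For some $n$, there are loxodromic $a,b$ with disjoint sets of fixed points such that $(a,c^n)$ and $(b,c^n)$ are atoms of $\pi^{*n}$. By \eqref{Eq:shift} and independence, $a\xi_1=\Phi(c^n\xi_2)=b\xi_1$ almost surely. So $a$ and $b$ agree on the support of $\nu_{\{1\}}$. This closed set is mapped into itself by both, so it is not reduced to the repelling fixed point of $a$, and hence contains the attracting one. Then $b$ fixes that point, a contradiction.
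\end{example}

\section{A harmonic measure which is not exact dimensional}\label{Sec:counter}

Let $a,b$ be the free generators of $F_2$. The boundary consists of the infinite reduced words, and the Gromov product $(x|y)$ is the length of the longest common prefix. For a finite reduced word $z$, let $[z]$ be the set of boundary points beginning with $z$. Let $[x]_n$ be the cylinder given by the first $n$ letters of $x$. Local dimensions are the lower and upper limits of $-n^{-1}\log\nu([x]_n)$.

The measure will mix two kinds of rare long jumps, each far longer than the whole path preceding it. Jumps of one kind carry almost no information, and jumps of the other kind carry as much as possible.

Set $M_0:=1$ and $\beta_0:=1$. For $k\ge1$, let $\Sigma_k:=\sum_{j<k}\beta_jM_j$. Choose a multiple $M_k>M_{k-1}$ of $4$ so large that $\beta_k:=k^2\Sigma_k/M_k$ satisfies
\[
\beta_k\le2^{-k}\beta_{k-1}\quad\text{and}\quad\beta_k\,\phi(4M_k)\le2^{-k}.
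\]
This is possible because $\phi$ is sublinear. For even $k$, let $\sigma_k$ be the uniform measure on the sphere of radius $M_k$. For odd $k$, let $\sigma_k$ be the uniform measure on $\{a^{M_k},a^{-M_k}\}$. Define
\[
\mu:=\frac1Z\sum_{k\ge0}\beta_k\sigma_k,\quad\text{where }Z:=\sum_{k\ge0}\beta_k\le2.
\]

\begin{proof}[Proof of Theorem \ref{Thm:counter}]
The measure $\mu$ is symmetric and charges the generators. Since $\beta_k\ge1/M_k$, every $g$ in the support of $\sigma_k$ satisfies $-\log\mu(g)\le\log(8M_k3^{M_k-1})\le4M_k$. The required sum is therefore at most $2\sum_k\beta_k\phi(4M_k)<\infty$.

The harmonic measure $\nu$ has no atoms \cite[Section 7]{Kai00}. By compactness, $\max_{|z|=n}\nu([z])\to0$ as $n\to\infty$. For $k\ge4$, let $\tau$ be the first time $n$ with $|g_n|\ge M_k$, and put
\[
u:=w_{\tau-1},\qquad v:=g_\tau,\qquad\xi':=\xi\circ T^\tau.
\]
These three variables are independent, $\xi'$ has law $\nu$, and $\xi=uv\xi'$. We have
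\[
\Pb(|v|>M_k)\le\sum_{j>k}\frac{\beta_j}{\beta_k}\le2^{-k},\qquad
\Eb|u|\le\Eb\sum_{n<\tau}|g_n|=\frac{\Sigma_k}{\sum_{j\ge k}\beta_j}\le\frac{M_k}{k^2}.
\]
Hence the event
\[
\Ac_k:=\big\{|v|=M_k,\ |u|\le M_k/k,\ (v^{-1}|\xi')<M_k/4\big\}
\]
satisfies
\[
1-\Pb(\Ac_k)\le2^{-k}+\frac1k+\max_{|z|=M_k/4}\nu([z])\longrightarrow0.
\]
Let $n_k:=M_k/2$. On $\Ac_k$ we have $(uv|\xi)\ge(v|v\xi')-|u|\ge n_k$, so $\xi$ and $uv$ have the same first $n_k$ letters. Fix $\e\in(0,1)$.

Let $k$ be odd. On $\Ac_k$ there are at most $2\cdot3^{M_k/k}$ possible values of $u$ and two of $v$. So $[\xi]_{n_k}$ belongs to a deterministic family of at most $4\cdot3^{M_k/k}$ cylinders, and
\[
\Pb\big(\Ac_k\cap\{\nu([\xi]_{n_k})\le e^{-\e n_k}\}\big)\le4\cdot3^{M_k/k}e^{-\e M_k/2}\longrightarrow0.
\]
Thus $-n_k^{-1}\log\nu([\xi]_{n_k})\to0$ in probability along odd $k$, and almost surely along a subsequence. The lower local dimension is zero almost everywhere.

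Let $k$ be even, and let $|z|=n_k$. If $\Ac_k$ occurs and $\xi\in[z]$, then $uv$ begins with $z$, so $(v|u^{-1}z)\ge n_k-|u|$. Given $u$ and the event $|v|=M_k$, the word $v$ is uniform on the sphere. It has a prescribed prefix of length $j$ with probability at most $3^{-j}$. Hence
\[
\Pb(\Ac_k\cap\{\xi\in[z]\})\le3^{-n_k+M_k/k}.
\]
At most $3^{(1-\e)n_k}$ cylinders of length $n_k$ have measure at least $3^{-(1-\e)n_k}$. Therefore
\[
\Pb\big(\Ac_k\cap\{\nu([\xi]_{n_k})\ge3^{-(1-\e)n_k}\}\big)\le3^{-\e M_k/2+M_k/k}\longrightarrow0.
\]
By Fatou's lemma, almost surely $\nu([\xi]_{n_k})<3^{-(1-\e)n_k}$ for infinitely many even $k$. As $\e$ is arbitrary, the upper local dimension is at least $\log3$ almost everywhere.

Finally, the cylinders of length $n$ with measure at most $n^{-2}3^{-n}$ have total measure at most $2n^{-2}$. By the Borel--Cantelli lemma, the upper local dimension is at most $\log3$ almost everywhere.
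\end{proof}

\begin{remark}
By Theorem \ref{Thm:nomoment}, the drift and the Furstenberg entropy of this walk are both infinite. That alone does not prevent exact dimensionality. If $\mu(g)$ depends only on $|g|$ and $\mu$ has infinite first moment, then $\nu$ is the uniform measure on $\partial F_2$, of exact dimension $\log3$. Theorem \ref{Thm:nomoment} then forces the entropy to be infinite. So both behaviors occur in the case $\infty/\infty$, and we do not have a criterion that separates them.
\end{remark}

\end{document}
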